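\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\DeclareMathOperator{\gr}{gr} \DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tor}{Tor} \DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End} \DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym} \DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL} \DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Lef}{Lef} \DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Nrd}{Nrd} \DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Frob}{Frob} \DeclareMathOperator{\Gal}{Gal}

\theoremstyle{plain}
\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{cor}{Corollary}
\newtheorem*{defn}{Definition}
\newtheorem*{quest}{Question}

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
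\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\rig}{\mathrm{rig}}

\begin{document}

\title{The dimension filtration on $K_0$ for Iwasawa algebras of $\GL_2$-type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an odd prime and let $kG$ be the mod $p$ Iwasawa algebra of a compact $p$-adic analytic group. Ardakov and Wadsley asked for the rank of the subgroup of the Grothendieck group of $kG$ generated by the modules of dimension at most $i$. We compute this rank for all $i$ whenever the Lie algebra of $G$ is reductive with simple factors of type $A_1$. A $p$-regular class contributes exactly when $i$ is at least the dimension of the flag variety plus the dimension of a Borel subalgebra of its centralizer. We find the extremal modules inside the completed homology of definite quaternion algebras, along the base change and CM loci of the Hecke algebra. The formula can be stated for any $G$ in terms of coadjoint orbits. We prove it for Heisenberg groups, and we show that it fails for a nilpotent group of dimension six.
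\end{abstract}

\maketitle

\section{Introduction}

\subsection{The dimension filtration}
Throughout, $p$ is an odd prime. Let $k$ be a finite field of characteristic $p$, let $G$ be a compact $p$-adic analytic group of dimension $d$, and let $kG$ be its completed group algebra. Write $d(M)$ for the canonical dimension of a finitely generated $kG$-module, and $\cF_i$ for the category of such modules with $d(M)\le i$. Ardakov and Wadsley \cite[\S\S1.2, 1.5]{AW2} posed the following problem.

\begin{quest}
For which $i$ does the map $\alpha_i:K_0(\cF_i)\to K_0(\cF_d)$ vanish, and what is its rank in general?
\end{quest}

The problem comes from noncommutative Iwasawa theory \cite{AW1}. If $G$ has no $p$-torsion, then $\alpha_i=0$ means that all modules of dimension at most $i$ have trivial Euler characteristic.

\subsection{Previous work}\label{Prev}
Let $G_\reg$ be the set of elements of finite order prime to $p$, and let $\mathcal G_k$ be the finite group of permutations of $G_\reg$ generated by $g\mapsto g^{|k|}$. As we recall in (\ref{Rank}), the results of \cite{AW2} give a function $\delta:G_\reg\to\{0,\dots,d\}$ such that
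\[\rk\alpha_i=\bigl|(G\times\mathcal G_k)\backslash\{g\in G_\reg:\delta(g)\le i\}\bigr|.\]
So the problem is to compute $\delta$.

Serre's formula for the Euler characteristic of a finite module \cite{Serre} shows that $\delta(g)=0$ exactly when the centralizer $C_G(g)$ is finite. At the other end, $\delta(g)=d$ exactly when $C_G(g)$ is open \cite{AW1}, \cite[\S10.6]{AW2}. The main theorem of \cite{AW2} is the inequality $\delta(g)\ge\dim C_G(g)$. It is an equality for virtually abelian groups, while Wadsley's Bernstein inequality \cite{W} shows that it can be strict for Heisenberg groups \cite[\S12.3]{AW2}.

\subsection{Groups of $\GL_2$-type}
Say that $G$ is \emph{of $\GL_2$-type} if its Lie algebra $\mathcal L(G)$ becomes, over $\overline{\mathbb Q}_p$, the direct sum of an abelian Lie algebra and some copies of $\mathfrak{sl}_2$. This class contains the compact open subgroups of $\GL_2(F)$ and of the unit group of the quaternion division algebra over any finite extension $F$ of $\Qp$. It is closed under products and finite extensions. It also contains the $p$-adic Galois image of any product of elliptic curves over a number field. Our main result answers the Question for all these groups.

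\begin{MainThm}\label{ThmA}
Let $G$ be of $\GL_2$-type, let $g\in G_\reg$, and let $\fg$ and $\fc$ be the Lie algebras of $G$ and $C_G(g)$. Then
\[\delta(g)=\tfrac12(\dim\fg-\rk\fg)+\tfrac12(\dim\fc+\rk\fc).\]
\end{MainThm}
Here the rank of a reductive Lie algebra is the $\Qp$-dimension of a Cartan subalgebra. The proof is completed in (\ref{PfA}).

For example, let $G=\GL_2(\OO_F)$, where $F$ has degree $f$ and residue field $\mathbb F_q\subseteq k$. Then
\[\rk\alpha_i=\begin{cases}0&\text{if } i<3f,\\ (q-1)^2&\text{if } 3f\le i<4f,\\ q(q-1)&\text{if } i=4f.\end{cases}\]

\subsection{Coadjoint orbits}
One half of Theorem \ref{ThmA} holds for every $G$. Let $\theta=\Ad(g)$, so that $\fg=\fc\oplus\fm$ with $\fm=(1-\theta)\fg$. Let $r$ be the largest rank of the alternating form $\lambda([x,y])$ on $\fm$, as $\lambda$ runs over the $\theta$-invariant linear forms on $\fg$. Put
\[\beta(g)=\beta(\fg,\theta):=\dim\fc+r/2.\]
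For reductive $\fg$ this is the number appearing in Theorem \ref{ThmA}.

\begin{MainThm}\label{ThmB}
For every $G$ and every $g\in G_\reg$ we have $\delta(g)\ge\beta(g)$.
\end{MainThm}
This is proved in (\ref{PfB}) by a counting argument, modelled on the orbit method for compact $p$-adic groups \cite{Howe}.

\subsection{Automorphic forms}
The main work is to construct modules of dimension $\beta(g)$ whose class is non-zero at $g$. In \cite{AW2} the extremal modules are induced from finite modules over subgroups. Such subgroups are usually missing here: an elliptic element of $\GL_2(F)$, for instance, normalizes no Borel subgroup.

We use instead the completed homology $P$ of a totally definite quaternion algebra. It carries an operator $A$ which covers $\theta$, normalizes the Hecke algebra and has non-zero Lefschetz number. A localization argument, of the kind familiar from equivariant $K$-theory \cite{Thom}, produces a subquotient of $P$ which still has non-zero Lefschetz number and is supported on the $A$-fixed locus of the Hecke algebra. On that locus the Galois representations have an extra symmetry. Through their Sen weights, the symmetry imposes relations on the Casimir operators, and these relations force the dimension down to $\beta(g)$.

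The operator $A$ comes from the classical theory of base change and CM forms; compare \cite{LR}. The link between Sen weights and Casimir operators is due to Dospinescu, Pa\v sk\=unas and Schraen \cite{DPS}, and to Pa\v sk\=unas and Quast \cite{PQ}. The method of bounding dimensions by symbols of Casimir operators is Sorgdrager's \cite{Sor}; the resulting equations appeared earlier, for unramified fields, in \cite{BHHMS}. In \S\ref{SecCas} we adapt that method to modules on which the Casimir operators are not scalars.

\subsection{Other groups}
Theorem \ref{ThmA} has consequences for $\GL_n$, which we give in (\ref{GLn}). It might also suggest that $\delta=\beta$ always. Our last result tests this on nilpotent groups.

\begin{MainThm}\label{ThmC}
\begin{enumerate}[{(}a{)}]
\item If $\mathcal L(G)$ is a Heisenberg Lie algebra, then $\delta(g)=\beta(g)$ for all $g\in G_\reg$.
\item If $\mathcal L(G)$ is free nilpotent of class two on three generators and $\Ad(g)$ negates the generators, then $\beta(g)=4$ and $\delta(g)=5$.
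\end{enumerate}
\end{MainThm}
See (\ref{Heis}) and (\ref{CEx}) for the proofs. Part (b) is an analogue of a phenomenon found by McConnell and Pettit \cite{MP} for quantum tori.

We do not determine $\delta$ for arbitrary $G$. The first case we leave open among general linear groups is that of an element of $\GL_3(\Zp)$ with irreducible characteristic polynomial.

\section{Generalities}

We work with left modules; inversion in $G$ converts them into the right modules of \cite{AW2}. If $N$ is a uniform pro-$p$ group \cite{DDMS}, we write $\fn=\log N$ and $N_m=N^{p^m}$. We write $J$ for the maximal ideal of $kN$ and $V=J/J^2=k\otimes\fn$, so that $\gr kN=\Sym V$. The number $d(M)$ is the order of growth of $\dim_k M/J^mM$, and it is unchanged by restriction to open subgroups and by finite extension of $k$.

\subsection{Lefschetz numbers}\label{LefDef}
Let $\fg$ be a finite-dimensional Lie algebra over $\Qp$ and let $\theta$ be an automorphism of $\fg$ of finite order prime to $p$. Let $N$ be any $\theta$-stable uniform group with Lie algebra $\fg$, and let $k$ be any finite field of characteristic $p$. A \emph{$\theta$-module} is a finitely generated $kN$-module $M$ with a $k$-linear automorphism $A$, of finite order prime to $p$, such that $A(nx)=\theta(n)A(x)$. We regard $M$ as a module for $N\rtimes\langle A\rangle$, where $\langle A\rangle$ is a large enough cyclic group of order prime to $p$. Set
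\[\Lef_N(M)=\sum_j(-1)^j\varphi\bigl(A\mid H_j(N,M)\bigr),\]
where $\varphi$ denotes the Brauer trace. By \cite[Theorem 4.5 and \S7.4]{AW2},
\begin{equation}\label{Key}
\begin{split}
\Lef_N(M)&=\sum_j(-1)^j\varphi\bigl(A\mid\Tor_j^{\Sym V}(k,\gr M)\bigr)\\
&=\Bigl(\det(1-t\theta\mid\fg)\sum_m\varphi(A\mid\gr_mM)\,t^m\Bigr)\Big|_{t=1}.
\end{split}
\end{equation}

\begin{defn}
$\delta(\fg,\theta)$ is the least dimension of a $\theta$-module with $\Lef_N(M)\ne0$. For $g\in G_\reg$ we put $\delta(g)=\delta(\mathcal L(G),\Ad(g))$.
\end{defn}

\subsection{Shrinking the group}\label{Shrink}
\begin{lem}
If $N'$ is an open uniform $\theta$-stable subgroup of $N$, then
\[\Lef_{N'}(M)=[N^\theta:N'^\theta]\Lef_N(M).\]
\end{lem}
\begin{proof}
Both sides are additive in $M$, and $k[[N\rtimes\langle A\rangle]]$ has finite global dimension. After enlarging $k$ we may therefore assume that $M=kN$, with $A$ a scalar multiple of $\theta$. The ratio $\Lef_{N'}(M)/\Lef_N(M)$ is then the number of $\theta$-stable cosets of $N'$. Every such coset contains a fixed point, because the order of $\theta$ is prime to $p$.
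\end{proof}

\subsection{The rank of $\alpha_i$}\label{Rank}
\begin{prop}
The rank of $\alpha_i$ is the number of $G\times\mathcal G_k$-orbits on the set $\{g\in G_\reg:\delta(g)\le i\}$. Moreover, if $N$ is any open normal uniform subgroup of $G$, the minimum defining $\delta(g)$ is attained by a $kG$-module, with $A=g$.
\end{prop}
\begin{proof}
Put $\rho_N[M](g)=\sum_j(-1)^j\varphi(g\mid H_j(N,M))$. After extension of scalars, $\rho_N$ identifies $K_0(\cF_d)$ with the ring of $G\times\mathcal G_k$-invariant functions on $G_\reg$, and the image of $\alpha_i$ with an ideal \cite[\S\S8.2, 9.2]{AW2}. Hence $\rk\alpha_i$ is the number of orbits on the set $\Sigma_i$ of those $g$ for which $\rho_N[M](g)\neq0$ for some $M\in\cF_i$. This set is independent of $N$ by Lemma \ref{Shrink}, and clearly $\delta(g)\le i$ for $g\in\Sigma_i$.

Conversely, let $M$ be an $\Ad(g)$-module over a large finite field $k'\supseteq k$, with $d(M)\le i$ and $\Lef_N(M)\ne0$. We may assume that $N$ is open and normal in $G$. Let $o$ be the order of $g$. Passing to an eigenspace of $A^o$ and rescaling $A$, we may assume that $A^o=1$, so that $M$ is a module for $N\langle g\rangle$. Some linear combination of the twists of $M$ by characters of $\langle g\rangle$ is sent by $\rho_N$ to the indicator function of $g$ on $\langle g\rangle$. Now induce to $G$ and restrict scalars to $k$. These operations preserve dimension and commute with $H_j(N,-)$. They turn the indicator function into a function which is positive at $g$. So $g\in\Sigma_i$.
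\end{proof}

\subsection{Elementary constructions}\label{Elem}
\begin{lem}
\begin{enumerate}[{(}i{)}]
\item $\delta(\fg,\theta)\le\dim\fg$.
\item $\delta(\fg_1\oplus\fg_2,\theta_1\oplus\theta_2)\le\delta(\fg_1,\theta_1)+\delta(\fg_2,\theta_2)$.
\item If $\mathfrak h$ is a $\theta$-stable subalgebra, then $\delta(\fg,\theta)\le\delta(\mathfrak h,\theta)+\dim\fg/\mathfrak h$.
\item If $\mathfrak u$ is a $\theta$-stable ideal with $\mathfrak u^\theta=0$, then $\delta(\fg,\theta)\le\delta(\fg/\mathfrak u,\theta)$.
\end{enumerate}
In particular $\delta(\fg,\theta)\le\dim\fg^\theta$ when $\fg$ is abelian.
\end{lem}
\begin{proof}
For (i) take $M=kN$. For (ii) apply (\ref{Key}) to a completed tensor product. For (iii) induce, and use Shapiro's lemma and \cite[Lemma 11.1]{AW2}. For (iv) inflate; by (\ref{Key}) this multiplies the Lefschetz number by $\det(1-\theta\mid\mathfrak u)\ne0$.
\end{proof}

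\subsection{Reductive Lie algebras}\label{BetaRed}
\begin{lem}
If $\fg$ is reductive and $\fc=\fg^\theta$, then
\[\beta(\fg,\theta)=\tfrac12(\dim\fg-\rk\fg)+\tfrac12(\dim\fc+\rk\fc).\]
\end{lem}
\begin{proof}
Both sides are additive and they agree for abelian $\fg$. So let $\fg$ be semisimple, and identify it with $\fg^*$ by the Killing form. By \cite{BM}, $\fc$ is reductive and contains regular semisimple elements of $\fg$. A generic $x\in\fc$ is therefore regular in both algebras, and $\operatorname{ad}x$ has rank $(\dim\fg-\rk\fg)-(\dim\fc-\rk\fc)$ on $\fm$.
\end{proof}

\section{The lower bound}

In this section $M$ is a $\theta$-module of dimension $s$, and $d=\dim\fg\ge1$.

\subsection{Growth of homology}\label{Growth}
\begin{lem}
$\dim_kH_*(N_m,M)=O(p^{ms})$.
\end{lem}
\begin{proof}
Enlarging $k$, choose a basis $X_1,\dots,X_d$ of $V$ such that $X_1,\dots,X_s$ is a system of parameters for $\gr M$. We have $H_*(N_m,M)=\Tor_*^{kN}(k[N/N_m],M)$. The spectral sequence of the $J$-adic filtration bounds its dimension by $h(X_1^{p^m},\dots,X_d^{p^m})$, where $h$ is the total dimension of the Koszul homology of $\gr M$. Adding an element to a sequence at most doubles $h$, and $h(xy,\ldots)\le h(x,\ldots)+h(y,\ldots)$. This gives the bound $2^{d-s}p^{ms}h(X_1,\dots,X_s)$.
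\end{proof}

\subsection{Complexes over truncated polynomial rings}\label{Trunc}
Let $R=k[u]/(u^D)$. For a finite $R$-module $Y$, let $\nu_t(Y)$ be the minimal number of generators of $u^tY$. This is the number of cyclic summands of $Y$ of length greater than $t$.

\begin{lem}
Let $C$ be a complex of finite free $R$-modules in degrees $0,\dots,d$, and let $1\le E\le D/(2d+6)$. Then
\[\Bigl|\sum_j(-1)^j\rk C_j\Bigr|\le\nu_E(H_*(C)).\]
\end{lem}
\begin{proof}
A submodule of an $R$-module with $n$ generators has at most $n$ generators. It follows that for $Y'\subseteq Y$ we have
\[\nu_t(Y')\le\nu_t(Y),\qquad\nu_{t+E}(Y)\le\nu_t(Y')+\nu_E(Y/Y').\]
Let $B_j\subseteq Z_j\subseteq C_j$ be the boundaries and cycles. Since $C_j/Z_j\cong B_{j-1}$, the theory of elementary divisors gives $\rk C_j=\nu_t(Z_j)+\nu_{t'}(B_{j-1})$ whenever $t,t'\ge0$ and $t+t'=D-1$. Hence, for $t,t'\ge0$,
\begin{align*}
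\rk C_j&\ge\nu_t(B_j)+\nu_{t'}(B_{j-1})&&\text{if }t+t'=D-1,\\
\rk C_j&\le\nu_t(B_j)+\nu_{t'}(B_{j-1})+\nu_E(H_j(C))&&\text{if }t+t'=D-1-E.
\end{align*}
Put $t_{-1}=\lfloor D/2\rfloor$. Define $t_0,\dots,t_d$ by requiring $t_j+t_{j-1}$ to be $D-1$ for odd $j$ and $D-1-E$ for even $j$. The bound on $E$ ensures that all $t_j\ge0$. The alternating sum of the corresponding inequalities telescopes, and gives $\sum(-1)^j\rk C_j\le\nu_E(H_*(C))$. Exchanging odd and even gives the other bound.
\end{proof}

\subsection{A Fourier estimate}\label{Fourier}
Let $m$ be large. Take $D=p^{m-1}$ and $E=\lfloor D/(2d+6)\rfloor$, and put $q=1+u\in R$. The map $x\mapsto\exp(p^mx)$ identifies $\fn/p^m\fn$ with $N_m/N_{2m}$, and $q^{p^m}=1$. So each $\lambda\in\fn^*/p^m\fn^*$ defines a representation $R_\lambda$ of $N_m$ on $R$, in which $\exp(p^mx)$ acts by $q^{\lambda(x)}$. Put
\[H(\lambda)=H_*(N_m,M\otimes_kR_\lambda),\qquad h(\lambda)=\nu_E(H(\lambda)).\]
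Since $N$ normalizes $N_m$ and acts on $M$, the function $h$ is constant on coadjoint $N$-orbits.

\begin{prop}
$\sum_\lambda h(\lambda)=O(m^dp^{2ms})$.
\end{prop}
\begin{proof}
Let $n=p^{m'}$ be the largest power of $p$ with $dmn\le E/2$. A basis of $\fn$ identifies $\fn^*/p^m\fn^*$ with $\{0,\dots,p^m-1\}^d$. Cut this set into $O(m^d)$ boxes $I=I_1\times\dots\times I_d$, where each $I_i$ consists of $n$ consecutive integers. For one such box put
\[f_i(y)=\prod_{a\in I_i}(y-q^a),\qquad W=R[y_1,\dots,y_d]/(f_1(y_1),\dots,f_d(y_d)).\]
The roots of $f_i$ are congruent to $1$ modulo $u$, so $(y_i-1)^l\in u^{l-n+1}W$ for $l\ge n$. In particular $y_i^{p^m}=1$, and the $y_i$ make $W$ a representation of $N_m/N_{2m}$. Its $u$-adic filtration has $D$ factors, each isomorphic to $k[N_m/N_{m+m'}]$. By Shapiro's lemma and Lemma \ref{Growth},
\[\dim_kH_*(N_m,M\otimes W)=O(Dp^{2ms}).\]

There are $N_m$-equivariant maps $\bigoplus_{\lambda\in I}R_\lambda\to W\to\bigoplus_{\lambda\in I}R_\lambda$. The first sends $1\in R_\lambda$ to $\prod_if_i(y_i)/(y_i-q^{\lambda_i})$, and the second is evaluation. Their composite is diagonal, with entries $\prod_if_i'(q^{\lambda_i})$. In $k[[u]]$ the element $q^a-q^b$ has valuation $p^{v_p(a-b)}$, so these entries have valuation at most $dmn\le E/2$. Hence
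\[\frac E2\sum_{\lambda\in I}h(\lambda)\le\sum_{\lambda\in I}\dim_ku^{dmn}H(\lambda)\le\dim_kH_*(N_m,M\otimes W).\]
Since $D/E$ is bounded, the result follows on summing over the boxes.
\end{proof}

\subsection{Proof of Theorem \ref{ThmB}}\label{PfB}
Suppose that $\Lef_N(M)\ne0$, and regard this algebraic number as a complex number. Enlarge $k$ to contain the eigenvalues of $A$. Choose a resolution $P_\bullet$ of $M$, of length at most $d$, by finitely generated projective $k[[N\rtimes\langle A\rangle]]$-modules.

If $\lambda$ is fixed by $\theta$, then $A$ acts on the complex $C=(P_\bullet\otimes R_\lambda)_{N_m}$ of free $R$-modules. Its homology is $H(\lambda)$, and $C/uC$ computes $H_*(N_m,M)$. Apply Lemma \ref{Trunc} to each eigenspace of $A$ on $C$. With Lemma \ref{Shrink} this gives
\[h(\lambda)\ge|\Lef_{N_m}(M)|=p^{m\dim\fc}\,|\Lef_N(M)|.\]
The same bound holds on the $N$-orbit of $\lambda$.

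The coadjoint action defines an analytic map $N\times(\fn^*)^\theta\to\fn^*$. At a suitable point $(1,\lambda)$ its differential has rank at least $\dim\fc+r$. So some linear projection of its image to $\Zp^{\dim\fc+r}$ contains an open set. The image therefore meets at least $c\,p^{m(\dim\fc+r)}$ classes modulo $p^m$, for some constant $c>0$. Proposition \ref{Fourier} now gives
\[p^{m(2\dim\fc+r)}=O(m^dp^{2ms}),\]
so that $s\ge\dim\fc+r/2$. \qed

\section{Casimir operators}\label{SecCas}

Let $L$ be a finite extension of $\Qp$, to be enlarged when necessary. Write $\OO$ for its ring of integers, $\pi$ for a uniformizer and $k$ for the residue field, and normalize the valuation by $v(p)=1$.

\subsection{Distribution algebras}\label{Dist}
For a uniform group $H$, let $\Lambda=\OO[[H]]$ and let $D(H)$ be the algebra of $L$-valued locally analytic distributions. It contains the enveloping algebra of $L\otimes\Lie H$. For a finitely generated $\Lambda$-module $M$ put $M^\an=D(H)\otimes_\Lambda M$. This functor is exact \cite[Theorem 5.2]{ST}, and it is unchanged if we shrink $H$.

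Suppose that a complete local Noetherian $\OO$-algebra $R$ with finite residue field acts continuously on $M$ by $\Lambda$-endomorphisms. If $y$ is in the maximal ideal of $R$, then some power of $y$ maps $M$ into its radical. So $y$ has spectral radius less than $1$ on each of the Banach modules whose inverse limit is $M^\an$. Every function on the rigid generic fibre $R^\rig$ is a power series in such elements, converging on the open unit polydisc. Hence the action of $R$ on $M^\an$ extends, functorially, to $\OO(R^\rig)$.

Let $x_1,\dots,x_h$ be a basis of $\log H$ and put $b_i=\exp(x_i)-1$. Call rational numbers $\omega_i\ge1$ \emph{admissible weights} if the rule
\[\omega\Bigl(\exp\sum a_ix_i\Bigr)=\min_i\,(v(a_i)+\omega_i)\]
defines a $p$-valuation with $\omega([x,y])>\omega(x)+\omega(y)$ for $x,y\ne1$. By the Campbell--Hausdorff formula, any weights become admissible once the $x_i$ are multiplied by a large power of $p$. Admissible weights on two groups give admissible weights on their product.

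Fix admissible weights. Lazard's theorem \cite[III.2.3.3]{Laz} shows that $b^\beta b^\gamma-b^{\beta+\gamma}=\sum c_\alpha b^\alpha$ with $v(c_\alpha)\ge0$ and $v(c_\alpha)+\omega\cdot\alpha>\omega\cdot(\beta+\gamma)$. These inequalities persist when $\omega$ is replaced by $t\omega$, for rational $0<t\le1$. Therefore
\[v_t\Bigl(\sum c_\alpha b^\alpha\Bigr)=\min_\alpha\,(v(c_\alpha)+t\,\omega\cdot\alpha)\]
is a discrete valuation on $D(H)$, with graded ring $k[\bar\pi^{\pm1}][X_1,\dots,X_h]$. Here $\bar\pi$ and $X_i$ are the symbols of $\pi$ and $b_i$. We write $\gr_tz$ for the symbol of $z$.

The weights also filter $kH$, with graded ring $k[X]$. If $M$ is $\OO$-torsion-free, let $\Ch(M)\subseteq\overline k^h$ be the support of the graded module of $M/\pi M$ for a good filtration. Comparing growth rates shows that $\dim\Ch(M)=d(M/\pi M)$. The set $\Ch(M)$ depends only on $M[1/p]$, since for $\pi M\subseteq M'\subseteq M$ the reductions of $M$ and $M'$ are extensions of the same two modules. Consequently $\Ch(M')\subseteq\Ch(M)$ whenever $M'\subseteq M$.

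\subsection{Symbols}\label{Symb}
The next result is a variant of \cite[\S5]{Sor}.

\begin{lem}
Let $M$ be a finitely generated $\OO$-torsion-free $\Lambda$-module. The following holds for all small enough $t$. If $0\ne z\in D(H)$ kills $M^\an$, then the coefficient of each power of $\bar\pi$ in $\gr_tz$ vanishes on $\Ch(M)$.
\end{lem}
\begin{proof}
Filtering $M[1/p]$ with cyclic factors, we reduce to the case $M=\Lambda/I$. Choose a sequence of filtered free modules
\[(kH)^a\xrightarrow{\bar\psi}(kH)^b\xrightarrow{\bar\phi}kH\]
which begins a resolution of $M/\pi M$ and remains exact on taking $\gr$. As $M$ and $I$ are flat over $\OO$, these maps lift to maps $\psi,\phi$ of free $\Lambda$-modules such that $\phi\psi=0$ and $\phi$ has image $I$.

In a matrix entry of $\phi$ or $\psi$, every term divisible by $\pi$ has $v_t\ge v(\pi)$. The degrees of the entries prescribed by the filtration are proportional to $t$. So for small $t$, the graded complex of $D(H)^a\to D(H)^b\to D(H)$ is obtained from $\gr\bar\psi$ and $\gr\bar\phi$ by adjoining $\bar\pi^{\pm1}$. In particular it is exact.

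We have $z=\phi(x)$ for some $x\in D(H)^b$. If $\gr\phi$ kills the symbol of $x$, we can increase $v_t(x)$ by subtracting an element of the image of $\psi$. This process stops, because $v_t(x)\le v_t(z)$. Hence $\gr_tz$ lies in the ideal generated by the image of $\gr\bar\phi$, as required.
\end{proof}

\subsection{The symbol of the Casimir element}\label{Cas}
Let $F'$ be a product of isomorphic finite extensions of $\Qp$, of total degree $n$ and ramification index $e$. Let $\varpi\in F'$ be a uniformizer in each factor. Let $B$ be a quaternion algebra over $F'$, possibly split, and let $\fg$ be the $\Qp$-Lie algebra of its elements of trace zero. Then $\fg$ has an $F'$-basis $\mathbf i,\mathbf j,\mathbf k$ with
\[\mathbf i^2=\mu\in\OO_{F'}^\times,\qquad\mathbf j^2=\varpi,\qquad\mathbf k=\mathbf{ij}=-\mathbf{ji}.\]
The algebra $L\otimes\fg$ is a sum of copies of $\mathfrak{sl}_2$, indexed by the homomorphisms $\tau:F'\to L$. Write $y_\tau$ for the $\tau$-component of $y\in\fg$, and $\bar\tau:\OO_{F'}\to k$ for the reduction of $\tau$. In the enveloping algebra put
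\[z_\tau=\tau(\mu)^{-1}\Bigl(\mathbf i_\tau^2+\tau(\varpi)^{-1}\bigl(\tau(\mu)\mathbf j_\tau^2-\mathbf k_\tau^2\bigr)\Bigr)+1.\]
This Casimir element is central in the distribution algebra. It acts on the representation $\Sym^a$ of the $\tau$-component by $(a+1)^2$. Put $t_j=1/(p^j(p-1))$.

\begin{lem}
There are arbitrarily small uniform groups with Lie algebra $\fg$, each with admissible weights and a constant $C$, such that the following holds for $t=t_j$ and all large $j$.
\begin{enumerate}[{(}i{)}]
\item For every $\tau$ we have $v_t(z_\tau)=C-2j$ and
\[\gr_tz_\tau=\sum_{l=0}^{2e}\gr\bigl(\tau(\kappa\varpi^{-l})\bigr)\,Q_{\bar\tau,l}.\]
Here $\kappa\in F'^\times$ has the same valuation in every factor, and $Q_{\iota,l}\in k[X]$ is homogeneous of positive degree for each $\iota:\OO_{F'}\to k$.
\item The common zero set of the $Q_{\iota,l}$ with $0\le l<2e$ has dimension at most $n$.
\end{enumerate}
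\end{lem}
\begin{proof}
Let $F_0$ be the maximal unramified subalgebra of $F'$. Let $\alpha$ run over a $\Zp$-basis of $\OO_{F_0}$, with dual basis $\alpha^*$ for the trace form. Let $\gamma_0,\dots,\gamma_{e-1}$ be the $F_0$-basis of $F'$ dual to $1,\varpi,\dots,\varpi^{e-1}$. Euler's formula for the dual basis, applied to the Eisenstein polynomial of $\varpi$, shows that $\gamma_l\in\gamma_0\varpi^{-l}(1+\varpi\OO_{F'})$. It also shows that $\gamma_0$ has the same valuation in every factor.

Take $c$ large, and consider the basis of $\fg$ formed by the elements $p^c\alpha\varpi^ly$ with $0\le l<e$ and $y\in\{\mathbf i,\mathbf j,\mathbf k\}$. Give such an element the weight $1+(p-1)a$, where
\[a=l/e\ \text{ if }y=\mathbf i,\qquad a=(l+\tfrac12)/e\ \text{ if }y=\mathbf j\text{ or }\mathbf k.\]
Write it as $\log(1+b)$, and let $X=X_{\alpha,l,y}$ be the symbol of $b$. The term $p^{-i}b^{p^i}$ has valuation $-i+p^{i-j}(a+\frac1{p-1})$. Since $0\le a<1$, this is least at $i=j$, and it takes the same value at $i=j+1$ just when $a=0$. The other terms of the logarithm have larger valuation. So $\log(1+b)$ has valuation $a-j+\frac1{p-1}$, and its symbol is
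\[\bar p^{-j}X^{p^j}\ \text{ if }a>0,\qquad\bar p^{-j}X^{p^j}+\bar p^{-j-1}X^{p^{j+1}}\ \text{ if }a=0,\]
where $\bar p=\gr p$.

Now $y_\tau=\sum_{\alpha,l}\tau(\alpha^*\gamma_l)\otimes\alpha\varpi^ly$, and all the terms of this sum have the same valuation. Put $\iota=\bar\tau$ and $\epsilon=\gr\tau(\varpi)^{-1}$. The symbols of $\mathbf i_\tau,\mathbf j_\tau,\mathbf k_\tau$ are then $\gr\tau(p^{-c-j}\gamma_0)$ times
\[I(\epsilon)=\sum_{l=0}^{e}I_{\iota,l}\epsilon^l,\qquad J(\epsilon)=\sum_{l=0}^{e-1}J_{\iota,l}\epsilon^l,\qquad K(\epsilon)=\sum_{l=0}^{e-1}K_{\iota,l}\epsilon^l.\]
For $l<e$ we have $I_{\iota,l}=\sum_\alpha\iota(\alpha^*)X_{\alpha,l,\mathbf i}^{p^j}$, and similarly for $J$ and $K$. As $\iota$ and $l<e$ vary, these form a basis of the span of the $X^{p^j}$. The remaining coefficient $I_{\iota,e}$ is a linear combination of the $X_{\alpha,0,\mathbf i}^{p^{j+1}}$, depending only on $\iota$.

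The three quadratic terms of $z_\tau$ have a common valuation $C-2j$, which is negative for large $j$. So (i) holds with $\kappa=\mu^{-1}p^{-2c-2j}\gamma_0^2$ and
\[\sum_lQ_{\iota,l}\epsilon^l=I(\epsilon)^2+\epsilon\bigl(\iota(\mu)J(\epsilon)^2-K(\epsilon)^2\bigr).\]

Consider a point of the zero set in (ii). Since $Q_{\iota,0}=I_{\iota,0}^2$, all the $X_{\alpha,0,\mathbf i}$ vanish there, and hence so do all the $I_{\iota,e}$. Thus for each $\iota$ we can write $I=\epsilon I_1$, and the equations become $\epsilon I_1^2+U_+U_-=0$, where $U_\pm=\sqrt{\iota(\mu)}J\pm K$. The polynomial $I_1$ has $e-1$ coefficients and each $U_\pm$ has $e$. If $I_1=0$, then $U_+$ or $U_-$ is zero. If $I_1\ne0$, there are finitely many choices for $U_+$ up to a scalar, and $U_+$ determines $U_-$. So each of the $n/e$ maps $\iota$ contributes at most $e$ to the dimension.
\end{proof}

\subsection{Two dimension estimates}\label{Est}
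Let $\sigma$ be an automorphism of $F'$ of order prime to $p$, whose fixed ring is a field $F$ of degree $f$ over $\Qp$. Let $N$ be a uniform group with Lie algebra $\fg$.

\begin{prop}
Let $M$ be a finitely generated $\OO$-torsion-free $\OO[[N]]$-module.
\begin{enumerate}[{(}i{)}]
\item If $z_\tau-z_{\tau\sigma}$ kills $M^\an$ for every $\tau$, then $d(M/\pi M)\le n+2f$.
\item Let $T\cong\Zp^m$ act continuously on $M$, commuting with $N$. Suppose that for every $\tau$ there is some $s_\tau\in L\otimes\Lie T$ such that $z_\tau-s_\tau^2$ kills $M^\an$. Then $d(M/\pi M)\le n+m$.
\end{enumerate}
\end{prop}
\begin{proof}
We may take $N$ as in Lemma \ref{Cas}, and $t=t_j$ with $j$ large.

(i) The difference $\gr_tz_\tau-\gr_tz_{\tau\sigma^i}$ is either zero or the symbol of $z_\tau-z_{\tau\sigma^i}$. Put $y_l=\kappa\varpi^{-l}$. By Lemma \ref{Symb}, on $\Ch(M)$ we have
\[Q_{\iota,l}=\iota\bigl(\sigma^i(y_l)/y_l\bigr)\,Q_{\iota\sigma^i,l}\qquad\text{for all }\iota,l,i.\]
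Let $f_0$ be the residue degree of $F$ and let $e_1$ be the ramification index of $F'/F$. The group $\langle\sigma\rangle$ has $f_0$ orbits on the maps $\iota$. The stabilizer of $\iota$ is the inertia group, which has order $e_1$ and is tame. It therefore acts on the symbol of $\varpi$ by a faithful character. So $Q_{\iota,l}$ vanishes on $\Ch(M)$ unless $l$ lies in one particular class modulo $e_1$.

It follows that on $\Ch(M)$ each $Q_{\iota,l}$ with $l<2e$ is a scalar multiple of one of $f_0\cdot 2e/e_1=2f$ homogeneous polynomials. By Lemma \ref{Cas}(ii), these $2f$ polynomials cut the weighted cone $\Ch(M)$ down to dimension at most $n$. Hence $\dim\Ch(M)\le n+2f$.

(ii) Regard $M$ as a module for $H=N\times T$. The natural map from $M^\an$ to $D(H)\otimes_{\OO[[H]]}M$ is continuous and $H$-equivariant, and its image generates. So the central elements $z_\tau-s_\tau^2$ kill the target.

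Give a basis of $T$ the weight $p^a$. The calculation of $v_t(\log(1+b))$ in (\ref{Cas}) shows that $v_t(s_\tau^2)\ge2a-2j-C'$, with $C'$ independent of $a$ and $j$. Fix $a$ so large that $2a-C'>C$. Then $z_\tau-s_\tau^2$ has the same symbol as $z_\tau$. By Lemmas \ref{Symb} and \ref{Cas}, the module $\overline M=M/\pi M$ has dimension at most $n+m$ over $kH$.

Finally, let $J_H$ be the maximal ideal of $kH$. Since $\overline M/J\overline M$ is finite, $J_H^c\overline M\subseteq J\overline M$ for some $c$. As $T$ is central, $J_H^{ci}\overline M\subseteq J^i\overline M$ for all $i$. So the dimension over $kN$ is no larger.
\end{proof}

\section{Completed homology}

In this section $B$ is a quaternion algebra over a finite \'etale $\Qp$-algebra $F'$, and $\theta$ is a $\Qp$-algebra automorphism of $B$ of finite order prime to $p$. Let $\sigma$ be its restriction to $F'$, of order $\ell$. We assume that $F=F'^\sigma$ is a field. Then $F'$ is a Galois $F$-algebra with group $\langle\sigma\rangle$, and we are in the situation of (\ref{Est}).

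\subsection{Two cases}\label{Cases}
In \emph{Case I} we have $\theta^\ell=1$. Then $B=B_0\otimes_FF'$ by Galois descent, where $B_0=B^\theta$ is a quaternion algebra over $F$.

In \emph{Case II} we have $\theta^\ell\ne1$. On each factor of $B$, the map $\theta^\ell$ is then conjugation by a non-central semisimple element. So its fixed ring $E'$ is a quadratic \'etale $F'$-algebra, and $E'=E\otimes_FF'$ with $E=B^\theta$. Write $B=E'\oplus E'j$, where $jx=\bar xj$ for $x\in E'$ and $j^2=b\in F'^\times$. Then
\[\theta(j)=cj,\qquad\sigma(b)=c\bar c\,b\]
for some $c\in E'^\times$. The element $\zeta=N_{E'/E}(c)$ satisfies $\theta^\ell(j)=\zeta j$. It is a root of unity, with $\zeta\ne1$ and $\zeta\bar\zeta=1$.

By Lemma \ref{BetaRed}, $\beta(\fg,\theta)$ equals $n+2f$ in Case I and $n+f$ in Case II.

\subsection{Globalization}\label{Glob}
\begin{prop}
There exist a cyclic extension $K'/K$ of totally real fields of degree $\ell$, a place $v$ with $K_v=F$, and a totally definite quaternion algebra $\cB$ over $K'$ with a $K$-linear automorphism $\theta$, such that $\cB\otimes_KK_v\cong B$ compatibly with $\theta$. In Case II, $\cE=\cB^\theta$ is a totally imaginary quadratic extension of $K$.
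\end{prop}
\begin{proof}
By Krasner's lemma $F$ has a dense totally real subfield $K$ of finite degree. In Case II we adjoin $\zeta+\bar\zeta$ to it. Since $v\nmid2$, the Grunwald--Wang theorem \cite[Chapter X]{AT} provides a totally real cyclic extension $K'$ of degree $\ell$ with $K'\otimes_KK_v\cong F'$ as Galois algebras. In Case I, choose a totally definite $\cB_0$ over $K$ with completion $B_0$, and put $\cB=\cB_0\otimes_KK'$.

In Case II, choose a totally imaginary quadratic extension $\cE$ of $K$ which is dense in $E$ and contains $\zeta$. If $\zeta\ne-1$ we take $K[\zeta]$, and if $\zeta=-1$ we use weak approximation. Put $\cE'=\cE\otimes_KK'$.

We first arrange that $\zeta$ is a norm from $\cE'$. It is a local norm except possibly above the finite set $\Sigma$ of places $w\ne v$ of $K$ that ramify in $K'$. Choose a totally real extension $K_1/K$ of degree $2\ell$ in which the places of $\Sigma$ are inert, while $v$ and some further place inert in $K'$ split completely. Then $K_1$ is linearly disjoint from $K'$, and the local degrees of $\cE K_1/\cE$ above $\Sigma$ are divisible by $\ell$. After base change to $K_1$, the element $\zeta$ is a local norm everywhere. By Hasse's theorem it is then a global norm.

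Replacing $j$ by $xj$ multiplies $c$ by $\theta(x)/x$. By Hilbert's Theorem 90 we may therefore assume that $c\in\cE'$. Now $N_{K'/K}(c\bar c)=1$, so $c\bar c=\sigma(b_0)/b_0$ with $b_0\in K'^\times$, and $b/b_0\in F^\times$. As $c\bar c$ is totally positive, $b_0$ has constant sign above each real place of $K$. Multiplying $b_0$ by an element of $K^\times$, we may assume that it is totally negative and that $b/b_0$ is a square in $F$. Rescaling $j$ by an element of $F^\times$, we get $b=b_0$. The subring $\cB=\cE'\oplus\cE'j$ of $B$ has the required properties.
\end{proof}

\subsection{A twisting character}\label{Twist}
In Case I put $\chi=1$. In Case II let $\eta$ be the quadratic id\`ele class character of $K$ attached to $\cE$. Let $\chi$ be an id\`ele class character of $K'$, of $2$-power order, whose restriction to $K$ is $\eta$.

Such a character exists. Indeed, the identity component of the id\`ele class group of the totally real field $K'$ is uniquely divisible \cite[Chapter IX]{AT}. Its $\sigma$-invariants are therefore divisible, and so are killed by $\eta$. Hence $\eta$ extends to a character of finite order, and we take the $2$-primary part. Note that
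\[\prod_{i=0}^{\ell-1}\chi\circ\sigma^i=\eta\circ N_{K'/K}=:\eta'\]
is the quadratic character attached to $\cE'/K'$.

Let $\widehat\cB$ be the finite ad\`ele ring of $\cB$. Let $\overline{\cB^\times}$ be the closure of $\cB^\times$ in $\widehat\cB^\times$, and put $X=\overline{\cB^\times}\backslash\widehat\cB^\times$. This is a profinite set on which $\theta$ acts. Reduced norms from $\cB^\times$ are totally positive, so $\chi\circ\Nrd$ is a locally constant function on $X$.

\begin{lem}
$\chi(\Nrd x)=1$ for every $x\in X$ fixed by $\theta$.
\end{lem}
\begin{proof}
We may assume that we are in Case II. Since $\cB$ is totally definite, $\cB^\times/K'^\times$ is discrete in the quotient of $\widehat\cB^\times$ by its centre. So $\overline{\cB^\times}=\cB^\times\overline{K'^\times}$. By Chevalley's theorem on units \cite{Chev}, the group
\[\overline{\cB^\times}/\cB^\times\cong\overline{K'^\times}/K'^\times\cong\OO_{K'}^\times\otimes(\widehat{\mathbb Z}/\mathbb Z)\]
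is uniquely divisible. It therefore has trivial $H^1$ for the finite group $\Theta=\langle\theta\rangle$.

Lift $x$ to $\widehat\cB^\times$. Then $\phi\mapsto x\phi(x)^{-1}$ is a cocycle on $\Theta$ with values in $\overline{\cB^\times}$. Changing the lift by an element of $\overline{K'^\times}$, we may assume that its values lie in $\cB^\times$. It then defines a structure of $\cB\rtimes\Theta$-module on $\cB$, which becomes isomorphic to the standard one over $K_v$. By the Noether--Deuring theorem the two are isomorphic over $K$, so the cocycle is a coboundary in $\cB^\times$.

Changing the lift once more, we may assume that it is fixed by $\theta$. It is then a finite id\`ele of $\cE$, and $\chi(\Nrd x)=\eta(N_{\cE/K}x)=1$.
\end{proof}

\subsection{The operator $A$}\label{OpA}
Consider $\theta$-stable compact open subgroups $U=U^v\times Z\times N$ of $\widehat\cB^\times$. Here $U^v$ is a product over the places of $K$ other than $v$, the group $Z$ is open and pro-$p$ in $F'^\times$, and $N$ is open and uniform in the norm one group of $B$. Such subgroups form a basis of neighbourhoods of $1$.

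The closed sets $\{x\in X:\theta x\in xU\}$ have intersection $X^\theta$. By compactness and Lemma \ref{Twist}, we can fix $U$ so small that $\chi\circ\Nrd$ is trivial on $U$ and equals $1$ at every $\theta$-fixed point of the finite set $X/U$. We also take $N$ so small that it has a chart consisting of regular functions on the algebraic $\Qp$-group $B^\times/F'^\times$.

The group $N$ acts freely on $X/U^vZ$. Indeed, it is torsion-free, and its stabilizers are finite by the discreteness used in (\ref{Twist}). So the \emph{completed homology}
\[P=\OO[[X/U^vZ]],\qquad y\cdot[x]=[xy^{-1}]\quad(y\in N),\]
is free of finite rank over $\Lambda=\OO[[N]]$. Define
\[A[x]=\chi(\Nrd x)\,[\theta x].\]
This operator is $\theta$-semilinear and has finite order prime to $p$. By the choice of $U$,
\begin{equation}\label{Pos}
\Tr(A\mid P_N)=|(X/U)^\theta|>0.
\end{equation}

\subsection{The Hecke algebra}\label{Hecke}
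Let $S$ be a finite $\sigma$-stable set of places of $K'$. We require it to contain the places above $p\infty$ and those where $\cB$, $\chi$ or $U$ is ramified. Let $\TT$ be the closed $\OO$-subalgebra of $\End_\Lambda(P)$ generated by the usual Hecke operators $T_w$ and $S_w$ for $w\notin S$. If $\varpi_w$ is a uniformizer at $w$, then
\begin{equation}\label{Conj}
AT_wA^{-1}=\chi(\varpi_w)T_{\sigma w},\qquad AS_wA^{-1}=\chi(\varpi_w)^2S_{\sigma w}.
\end{equation}

We use two results from the literature. The first is due to several authors; see \cite{Tay,Ski}.
\begin{enumerate}[{(}1{)}]
\item A Hilbert eigenform with even weights $a_\tau+2\ge2$ and central character of finite order has a two-dimensional $p$-adic Galois representation. At a good place $w$, the trace and determinant of $\Frob_w$ are the eigenvalues of $T_w$ and $\mathbf Nw\cdot S_w$. The representation is Hodge--Tate, and its two $\tau$-labelled weights differ by $a_\tau+1$.
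\item For a continuous two-dimensional pseudocharacter of the absolute Galois group of a $p$-adic field over a rigid analytic space, the symmetric functions of the $\tau$-labelled Sen weights are analytic functions on that space. This is the case of $\GL_2$ in \cite[Theorem 1.1]{PQ}.
\end{enumerate}

\begin{prop}
\begin{enumerate}[{(}i{)}]
\item $\TT$ is a finite product of complete local Noetherian rings. There is a continuous two-dimensional pseudocharacter $\xi:\Gal(\overline K/K')\to\TT$, unramified outside $S$, with $\xi(\Frob_w)=T_w$.
\item For $\tau:F'\to L$, let $\Delta_\tau\in\OO(\TT^\rig)$ be the square of the difference of the $\tau$-labelled Sen weights of $\xi$. Then $z_\tau$ acts on $P^\an$ as $\Delta_\tau$.
\end{enumerate}
\end{prop}
\begin{proof}
We use the density argument of \cite{DPS}. The irreducible algebraic representations of $B^\times/F'^\times$ restrict to $N$ as $W=\bigotimes_\tau\Sym^{a_\tau}$, with all $a_\tau$ even. Polynomials in a chart are dense among locally analytic functions, by Amice's theorem. So the matrix coefficients of these $W$ span a dense subspace of the locally analytic functions on $N$. As $P^\an$ is free, a $D(N)$-endomorphism of $P^\an$ which induces zero on every $(W\otimes P)_N$ is zero.

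The space $(W\otimes P)_N$ is dual to a space of classical automorphic forms on $\cB^\times$, so $\TT$ acts on it semisimply. By the Jacquet--Langlands correspondence, each system of eigenvalues comes from a Hilbert eigenform as in (1) or from a character of finite order. In the latter case all $a_\tau$ are zero, and a sum of two Galois characters has the properties listed in (1).

Thus the compact ring $\TT$ embeds in the product of its images under these systems of eigenvalues, and $\xi$ exists by Chebotarev's theorem. Since $P$ is finitely generated over $\Lambda$, the ring $\TT$ has only finitely many local factors. Each is topologically generated by values of $\xi$, and so is Noetherian \cite[Proposition 3.7]{Chen}. This proves (i).

On $(W\otimes P)_N$ both $z_\tau$ and $\Delta_\tau$ act by $(a_\tau+1)^2$. This proves (ii).
\end{proof}

\section{Proof of Theorem \ref{ThmA}}

\subsection{Localization to the fixed locus}\label{Loc}
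Keep the notation of the last section. By a \emph{subquotient} we mean a subquotient of $P$ for the actions of $\Lambda$, $\TT$ and $A$ together. For such a module put
\[\Lef(M)=\sum_j(-1)^j\Tr\bigl(A\mid H_j(N,M)[1/p]\bigr).\]
This is additive, and it vanishes on modules killed by a power of $p$. If $M$ is $\OO$-torsion-free, then a finite projective resolution over $\OO[[N\rtimes\langle A\rangle]]$ shows that $\Lef(M)=\Lef_N(M/\pi M)$.

\begin{prop}
There are a prime ideal $\mathfrak p$ of $\TT$ not containing $p$, and a subquotient $M$ with $\Lef(M)\ne0$, such that
\begin{enumerate}[{(}i{)}]
\item $AyA^{-1}\equiv y\bmod\mathfrak p$ for all $y\in\TT$, and
\item $M$ is a torsion-free module over $R=\TT/\mathfrak p$.
\end{enumerate}
\end{prop}
\begin{proof}
By (\ref{Pos}) we have $\Lef(P)\ne0$. Among the subquotients with non-zero Lefschetz number, choose $M$ whose annihilator $\mathfrak p$ in $\TT$ is maximal. Then $\Lef$ vanishes on every subquotient of $M$ killed by an element outside $\mathfrak p$.

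Suppose that $y\in\TT\setminus\mathfrak p$ satisfies $AyA^{-1}=\varepsilon y$ for a root of unity $\varepsilon$. The kernel $M[y]$ and the cokernel $M/yM$ are killed by $y$. Hence
\[\Lef(M)=\Lef(yM)=\varepsilon\Lef(M/M[y])=\varepsilon\Lef(M),\]
and $\varepsilon=1$. Since the order of $A$ is prime to $p$ and $\OO$ is large, $\TT$ is the sum of the eigenspaces of conjugation by $A$. This proves (i).

For any $y\notin\mathfrak p$ the module $yM$ is now $A$-stable, and $\Lef(yM)=\Lef(M)\ne0$. So the annihilator of $yM$ is $\mathfrak p$, which means that $\mathfrak p$ is prime. Clearly $p\notin\mathfrak p$. The $R$-torsion submodule of $M$ is finitely generated over $\Lambda$, so it is killed by a non-zero element of $R$. Dividing by it does not change $\Lef(M)$, and gives (ii).
\end{proof}

\subsection{The dimension of $M$}\label{DimM}
\begin{prop}
The module $M$ of Proposition \ref{Loc} satisfies $d(M/\pi M)\le\beta(\fg,\theta)$.
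\end{prop}
\begin{proof}
Regard $\xi$ as taking values in $R$, and $\chi$ as a Galois character. By (\ref{Conj}), Proposition \ref{Loc}(i) and Chebotarev's theorem,
\begin{equation}\label{Sym}
\xi=\chi\cdot\xi^\sigma.
\end{equation}
By Proposition \ref{Hecke} and exactness, $z_\tau$ acts on $M^\an$ through the image of $\Delta_\tau$ in $\OO(R^\rig)$. The generic fibre of a complete local domain is reduced, so identities between functions on it can be checked at points.

\emph{Case I.} Equation (\ref{Sym}) shows that $\Delta_\tau=\Delta_{\tau\sigma}$ at every point of $R^\rig$. Proposition \ref{Est}(i) gives $d(M/\pi M)\le n+2f$.

\emph{Case II.} Iterating (\ref{Sym}) gives $\xi=\eta'\xi$. Over an algebraic closure of the fraction field of $R$, the pseudocharacter $\xi$ is the trace of a semisimple representation $\rho$, and $\rho\cong\rho\otimes\eta'$. So $\rho\cong\Ind\psi$ for a character $\psi$ of $\Gal(\overline K/\cE')$. Let $\psi'$ be its conjugate over $K'$.

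If $\psi=\psi'$ then $\psi=\xi/2$. Otherwise choose $\gamma$ with $\psi(\gamma)\ne\psi'(\gamma)$; then
\[\bigl(\psi(\gamma)-\psi'(\gamma)\bigr)\psi(x)=\xi(\gamma x)-\psi'(\gamma)\xi(x).\]
The values of $\psi$ are integral over $R$. In either case they therefore lie in the integral closure $R'$ of $R$ in a finite extension of its fraction field. This is a complete local domain, finite over $R$. As $R'$ is compact, the same formulas show that $\psi$ is continuous.

Let $M'$ be the quotient of $R'\otimes_RM$ by its $R$-torsion. It contains $M$, it is $\OO$-torsion-free, and it is a quotient of a finite sum of copies of $M$. So $z_\tau$ acts on $M'^\an$ as $\Delta_\tau$, and it is enough to bound $d(M'/\pi M')$.

By class field theory $\psi$ gives a character of $E'^\times$, with derivative
\[d\psi:L\otimes E'\to\OO(R'^\rig).\]
Up to a common sign, the $\tau$-labelled Sen weights of $\Ind\psi$ are the values of $d\psi$ on the two primitive idempotents of $L\otimes E'$ above $\tau$. Let $y_\tau$ be the difference of these idempotents. Then $\Delta_\tau=d\psi(y_\tau)^2$. Moreover $y_\tau\in L\otimes\Lie E^1$, where $E^1$ is the kernel of the norm $E'^\times\to F'^\times$.

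Restricting (\ref{Sym}) to $\Gal(\overline K/\cE')$ shows that $\chi\psi^\sigma$ equals $\psi$ or $\psi'$. On $E^1$ the character $\chi\circ N_{E'/F'}$ is trivial and $\psi'=\psi^{-1}$. So there is a sign $\varepsilon$ such that $\psi\circ\sigma=\psi^\varepsilon$ on $E^1$. Thus on $\Lie E^1$ the map $d\psi$ factors through the projection to the $\varepsilon$-eigenspace of $\sigma$. By the normal basis theorem $\Lie E^1$ is free of rank $f$ over $\Qp[\langle\sigma\rangle]$, so this eigenspace has dimension at most $f$.

Let $T\le E^1$ be a uniform group whose Lie algebra is the eigenspace, acting on $M'$ through $\psi$. Let $s_\tau$ be the projection of $y_\tau$ to $L\otimes\Lie T$. Then $z_\tau-s_\tau^2$ kills $M'^\an$, and Proposition \ref{Est}(ii) gives $d(M'/\pi M')\le n+f$.
\end{proof}

\subsection{Conclusion}\label{PfA}
Let $G$ be of $\GL_2$-type, and put $\fg=\mathcal L(G)$ and $\theta=\Ad(g)$. By Theorem \ref{ThmB} and Lemma \ref{BetaRed}, we only have to show that $\delta(\fg,\theta)\le\beta(\fg,\theta)$.

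The algebra $\fg$ is the direct sum of its centre and its minimal $\theta$-stable semisimple ideals, and $\beta$ is additive. By Lemma \ref{Elem} we may assume that $\fg$ is semisimple and that $\theta$ permutes its simple factors transitively. Each factor is a form of $\mathfrak{sl}_2$ over its centroid. So $\fg$ consists of the elements of trace zero in a quaternion algebra $B$ over an \'etale algebra $F'$. The automorphism $\theta$ extends uniquely to $B$, as one checks over $\overline{\mathbb Q}_p$, and $F'^\theta$ is a field.

Propositions \ref{Loc} and \ref{DimM} now provide a $\theta$-module $M/\pi M$ with non-zero Lefschetz number and dimension at most $\beta(\fg,\theta)$. \qed

\section{Some other groups}

\subsection{General linear groups}\label{GLn}
\begin{prop}
Let $G$ be a compact open subgroup of $\GL_n(F)$ and let $g\in G_\reg$. Suppose that each eigenvalue of $g$ either lies in $F$, or is simple and quadratic over $F$. Then $\delta(g)=\frac12(\dim G+\dim C_G(g))$.
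\end{prop}
\begin{proof}
Since $\rk\fc=\rk\fg$, the right-hand side is $\beta(g)$. The isotypic decomposition of $F^n$ under $g$ defines a Levi subalgebra $\mathfrak l\supseteq\fc$ of a $\theta$-stable parabolic subalgebra $\mathfrak l\oplus\mathfrak u$. Each block of $\mathfrak l$ is either fixed pointwise by $\theta$ or isomorphic to $\mathfrak{gl}_2(F)$. By Theorem \ref{ThmA} and Lemma \ref{Elem},
\[\delta(g)\le\dim\mathfrak u+\delta(\mathfrak l,\theta)\le\dim\mathfrak u+\tfrac12(\dim\mathfrak l+\dim\fc)=\beta(g).\]
Theorem \ref{ThmB} gives the reverse inequality.
\end{proof}

If the residue field of $F$ has $q$ elements and $n<q^2$, then $\GL_n(\OO_F)$ contains such an element $g$ with distinct eigenvalues. This gives the following.

\begin{cor}
Let $G=\GL_n(\OO_F)$ with $n<q^2$. Then $\rk\alpha_i=0$ if and only if $i<[F:\Qp]\,n(n+1)/2$.
\end{cor}

\subsection{Heisenberg groups}\label{Heis}
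Here there need not be a $\theta$-stable Lagrangian subspace over $\Qp$. We start from one over $k$, and deform it to a module by averaging.

\begin{proof}[Proof of Theorem \ref{ThmC}(a)]
Let $z$ span the centre of $\fg$. If $\theta z\ne z$, then $\delta\le\dim\fc$ by Lemma \ref{Elem}, and we are done. Otherwise $\fm$ is symplectic, say of dimension $2m$, and $\beta=\dim\fg-m$. By Lemma \ref{Elem}(iii) we may assume that $\fg=\fm\oplus\Qp z$.

By Maschke's theorem, a $\theta$-stable lattice in $\fm$ is an orthogonal sum of $\theta$-stable lattices $\mathfrak l_i$ on which the bracket is $p^{n_i}\langle\ ,\ \rangle_i\,z$, with $\langle\ ,\ \rangle_i$ unimodular. Rescale $z$ so that all $n_i\ge1$, and let $N=\exp(\Zp z\oplus\bigoplus\mathfrak l_i)$.

For large $k$ there are $\theta$-stable Lagrangians $W_i\subseteq k\otimes\mathfrak l_i$. Put $W=\bigoplus W_i\subseteq V$, and let $\mathcal I$ be the set of left ideals $I$ of $kN$ with $\gr I=W\cdot\Sym V$. It suffices to find $I\in\mathcal I$ fixed by $\theta$. For then $kN/I$ has dimension $m+1$, and by (\ref{Key}) its Lefschetz number is $\prod(1-\tilde\varepsilon)\neq0$, where $\tilde\varepsilon$ runs over the lifts of the eigenvalues of $\theta$ on $W$.

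We first describe $\mathcal I$. Given a symplectic basis, every Lagrangian is transverse to some coordinate Lagrangian. So we can write $\mathfrak l_i=\mathfrak a_i\oplus\mathfrak b_i$ with isotropic summands and $W_i\cap(k\otimes\mathfrak a_i)=0$. Put $\mathfrak a=\bigoplus\mathfrak a_i$ and $\mathfrak b=\bigoplus\mathfrak b_i$. Then $W$ is spanned by the elements $b-\gamma(b)$ for a linear map $\gamma:\mathfrak b\to k\otimes\mathfrak a$. Because each $W_i$ is Lagrangian, $\gamma$ is a sum of maps
\[b\mapsto\mu\langle b,a\rangle_i\,a\qquad(\mu\in k,\ a\in\mathfrak a_i).\]

Let $S=k[[\exp(\Zp z\oplus\mathfrak a)]]$, with maximal ideal $J_S$. The group $\mathfrak b$ acts on this commutative ring by conjugation, and acts trivially on $\gr S$. A continuous cocycle $c:\mathfrak b\to1+J_S$ makes $S$ into a $kN$-module by the rule $e^b\cdot s=c_b\,{}^bs$. In this module $J^h\cdot1=J_S^h$. Let $I_c$ be the annihilator of $1$; it contains the elements $e^b-c_b$.

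If $c_b-1$ has linear term $\gamma(b)$ for all $b$, then comparing Hilbert series shows that $I_c\in\mathcal I$. Conversely, if $I\in\mathcal I$ then $S\to kN/I$ is bijective, and $I=I_c$ for a unique such cocycle. Moreover $I_c+J^h=I_{c'}+J^h$ if and only if $c\equiv c'\bmod J_S^h$.

The set $\mathcal I$ is not empty. Indeed, for $a\in\mathfrak a_i$ the group $\mathfrak b$ acts on $k[[e^z-1,e^a-1]]$ through the homomorphism $\langle\ ,a\rangle_i:\mathfrak b\to\Zp$. There is a cocycle on $\Zp$ taking the value $1+\mu(e^a-1)$ at $1$. A product of pullbacks of such cocycles has linear term $\gamma$.

Now suppose that $I\in\mathcal I$ and that $I+J^h$ is $\theta$-stable. This always holds for $h=2$. If $I',I''\in\mathcal I$ both agree with $I$ modulo $J^h$, define
\[I'-I''\in\Hom_k(W,\Sym^h(V/W))\]
by lifting $w\in W$ to $I'$ and taking its class in $(I''+J^h)/(I''+J^{h+1})$. This is well defined because $I'\cap J^2=JI'$, and it is compatible with $\theta$. In terms of cocycles it sends $b-\gamma(b)$ to the class of $c''_b-c'_b$.

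The ideals $I'+J^{h+1}$ therefore form an affine space over $\Fp$, whose translations come from the cocycles with values in $1+J_S^h$. The automorphism $\theta$ acts on this space affinely, with order prime to $p$, and so it has a fixed point. By induction on $h$ we obtain a convergent sequence of cocycles. Its limit $c$ gives a $\theta$-stable ideal $I_c\in\mathcal I$.
\end{proof}

\section{An example}

In this section $k=\Fp$.

\subsection{Commuting $q$-difference operators}\label{QDiff}
\begin{lem}
Let $q_2,q_3,\kappa\in1+uk[[u]]$, and let $c_2,c_3$ be units of $k[[u,x-1]]$ such that
\[\frac{c_3(q_2x)}{c_3(x)}=\kappa\,\frac{c_2(q_3x)}{c_2(x)}.\]
Then $\kappa\in q_2^{\Zp}q_3^{\Zp}$.
\end{lem}
\begin{proof}
Identify $\tilde S=\Zp[[u,x-1]]$ with the ring of $\Zp[[u]]$-valued measures on $\Zp$, by sending $\nu$ to $\int x^a\,d\nu(a)$. The derivation $\partial=x\,d/dx$ becomes multiplication by $a$. Lift the $c_i$ to $\tilde S$, and lift the $q_i$ and $\kappa$ to $1+u\Zp[[u]]$, keeping the same names. The equation then holds with an extra factor $\exp(ph)$ on the right, for some $h\in\tilde S$.

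Put $\nu_i=\partial c_i/c_i$. By compactness there is a sequence of integers $m\to\infty$ along which $\nu_2(p^m\Zp)$, $\nu_3(p^m\Zp)$ and $h(p^m\Zp)$ converge in $\Zp[[u]]$. Call the limits $w_2$, $w_3$ and $h_0$.

We claim that $w_i\in\Zp$; this is an instance of Dwork's congruences. Let $\Phi$ be the endomorphism $u\mapsto u^p$, $x\mapsto x^p$ of $\tilde S$. Then $c_i^p/\Phi(c_i)=\exp(pl)$ for some $l\in\tilde S$, and hence $\nu_i-\Phi(\nu_i)=\partial l$. Evaluating on $p^{m+1}\Zp$ gives
\[\nu_i(p^{m+1}\Zp)\equiv\Phi\bigl(\nu_i(p^m\Zp)\bigr)\bmod p^{m+1}.\]
So $\nu_i(p^{m+j}\Zp)$ is congruent modulo $p^{m+1}$ to a power series in $u^{p^j}$, and the claim follows.

Now specialize $u$ to an element of $p\Zp$. By Taylor's formula, $\log(c_i(qx)/c_i(x))$ is the measure $\frac{q^a-1}{a}\nu_i$ for any $q\in1+p\Zp$. On $p^m\Zp$ the function $(q^a-1)/a$ is congruent to $\log q$ modulo $p^m$. Take the logarithm of the lifted equation, evaluate it on $p^m\Zp$, and pass to the limit. We obtain
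\[w_3\log q_2=\log\kappa+w_2\log q_3+ph_0.\]
Thus $q_2^{w_3}=\kappa\,q_3^{w_2}\exp(ph_0)$ for every $u\in p\Zp$. Both sides lie in $\Zp[[u]]$, so this is an identity of power series. Reducing it modulo $p$ gives the result.
\end{proof}

\subsection{Proof of Theorem \ref{ThmC}(b)}\label{CEx}
Let $x_1,x_2,x_3$ be the generators of $\fg$. They span $\fm$, and $\fc$ is the three-dimensional centre. So $r=2$ and $\beta=4$. Lemma \ref{Elem}(iii), applied to $\Qp x_1$, gives $\delta\le5$.

Let $N$ be the uniform group whose Lie lattice is spanned by the $x_i$ and the $p^{-1}[x_i,x_j]$, and let $Z\cong\Zp^3$ be its centre. Suppose that $\delta\le4$. By Proposition \ref{Rank}, applied to $N\rtimes\langle\theta\rangle$, there is a $\theta$-module $M_0$ over $kN$ with $d(M_0)\le4$ and $\Lef_N(M_0)\ne0$.

Map $R_0=kZ$ onto $k[[u]]$ by sending a basis of $Z$ to $1+u$, $1+u^2$ and $1+u^4$. This map is injective on $Z$, because the exponents are distinct and prime to $p$. Its kernel is generated by elements $f_1,f_2$ which form part of a regular system of parameters. Let $R_i$ and $\Omega_i$ be the quotients of $R_0$ and $kN$ by $f_1,\dots,f_i$. Define the Lefschetz number of an $A$-equivariant $\Omega_i$-module using $\Tor^{\Omega_i}_*(k,-)$. The ring $\gr\Omega_i$ is a polynomial ring in three variables over $\gr R_i$, and the first equality of (\ref{Key}) holds for $\Omega_i$ with the same proof.

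This Lefschetz number vanishes on $R_i$-torsion modules $M$. Indeed, the Koszul homology groups of $\gr M$ with respect to the three variables are finitely generated torsion $\gr R_i$-modules. The eigenspaces of $A$ on them are submodules, and the Betti numbers of a torsion module over a polynomial ring have alternating sum zero.

We may therefore assume that $M_0$ is torsion-free over $R_0$. Then $M_0/f_1M_0$ has the same Lefschetz number over $\Omega_1$, and has smaller dimension. Remove its $R_1$-torsion, divide by $f_2$, and remove the $R_2$-torsion. The result is a non-zero $\Omega_2$-module $M$ with no $u$-torsion and with $d(M)\le2$. So $\overline M=M/uM$ is a non-zero module of dimension at most one over the commutative ring $k[[N/Z]]$.

If $\overline M$ is finite, then $M$ is free of finite positive rank over $k[[u]]$. Taking determinants shows that the commutators in $N$ have finite order in $k[[u]]^\times$. This contradicts injectivity on $Z$.

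So $\overline M$ has dimension one. For each one-dimensional prime in its support, the elements of $N/Z$ congruent to $1$ modulo that prime form a subgroup of infinite index. Choose $x\in N$ whose image in $N/Z$ is primitive and avoids these finitely many subgroups. Then $M$ is finitely generated over $S=k[[u,x-1]]$. Localizing at $(u)$ shows that its rank $m$ is positive.

Extend $x$ to a basis $x,y_2,y_3$ of $N/Z$. In $\Omega_2$ we have
\[y_2xy_2^{-1}=q_2x,\qquad y_3xy_3^{-1}=q_3x,\qquad y_2y_3=q_1y_3y_2,\]
where $q_1,q_2,q_3\in1+uk[[u]]$ are multiplicatively independent over $\Zp$. The double dual of $\bigwedge_S^mM$ is free of rank one over $S$, and $y_i$ acts on it by $s(x)\mapsto c_i(x)s(q_ix)$ for some unit $c_i$. The last relation above becomes
\[c_2(x)\,c_3(q_2x)=q_1^m\,c_3(x)\,c_2(q_3x).\]
By Lemma \ref{QDiff}, $q_1^m\in q_2^{\Zp}q_3^{\Zp}$. This contradicts independence, so $\delta=5$. \qed

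\end{document}
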